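\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{Polynomial singularities of exotic Hopf fibrations and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:\R^n\to\R^p$ be a polynomial map for which the origin is both an isolated critical point and an isolated zero. Such a singularity is the cone over a smooth fibration of $S^{n-1}$ over $S^{p-1}$. In this paper we study which fibrations occur. We prove that every smooth fibration of $S^7$ over $S^4$ comes from a homogeneous polynomial map. This gives the topological classification of these singularities for $(n,p)=(8,5)$, where there are infinitely many types. There are also infinitely many for $(16,9)$. For $n=p\geq 7$ we show that every homotopy sphere that bounds a parallelizable manifold or has dimension at most 17 is obtained by gluing two charts along a weighted homogeneous polynomial homeomorphism. In particular, Milnor's exotic 7-spheres map to the standard sphere by real analytic homeomorphisms with a single critical point. This answers Funar's question on real analytic maps with finitely many critical points for source dimensions 5 to 17 and codimension at most 2.
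\end{abstract}

\section{Introduction}\label{sec:intro}

An isolated singularity of a polynomial map is described by a smooth fibration on a small sphere. Differential topology supplies many such fibrations, including some that differ from the standard ones only in subtle ways. In this paper we show that many of these exotic objects can be given a symmetry of order two, and that this symmetry is enough to turn them into polynomials.

Let $f:\R^n\to\R^p$, $n\geq p\geq 2$, be a polynomial map with $f(0)=0$. A critical point of $f$ is a point where its derivative has rank less than $p$. We say that $f$ has an \textbf{isolated singularity} if the origin is the only critical point in some neighbourhood. The intersection of $f^{-1}(0)$ with a small sphere is the \textbf{link} of the singularity. Milnor proved that the complement of the link fibers over $S^{p-1}$ and asked in which dimensions there are non-trivial examples \cite[\S 11]{milnor68}. The answer was found by Looijenga \cite{looijenga}, by Church and Lamotke \cite{church} and by Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza \cite{ahss}.

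The finer question of \emph{which} fibrations come from polynomials is harder. For $(n,p)=(4,2)$ it is the subject of a conjecture of Benedetti and Shiota \cite{benedetti}. Looijenga's construction realises an arbitrary fibration by a semialgebraic map. It produces a polynomial when there is a suitable symmetry, which he obtains by taking the connected sum of two copies of the link.

We are concerned with the case of an empty link, where such connected sums are not available. Then the origin is an \textbf{isolated zero} of $f$. Close to the origin, the preimage of a small sphere $S^{p-1}_\delta$ is diffeomorphic to $S^{n-1}$, and $f$ maps it to $S^{p-1}_\delta$ by a smooth fibration \cite[\S 11]{milnor68}. We call this the \textbf{Milnor fibration} of $f$. Two fibrations are \textbf{equivalent} if they agree up to diffeomorphisms of the total space and the base. Two singularities have the same \textbf{topological type} if they agree up to germs of homeomorphisms of $(\R^n,0)$ and $(\R^p,0)$. Since $f$ is a proper submersion over a punctured ball, it has the topological type of the cone over its Milnor fibration.

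If $n>p$, an isolated zero forces $(n,p)$ to be $(4,3)$, $(8,5)$ or $(16,9)$ \cite{timourian}. The Hopf fibrations give quadratic examples in all three cases \cite[\S 11]{milnor68}, and for $(4,3)$ there is no other fibration. For $(8,5)$ there are infinitely many further smooth models, the cones over those Milnor bundles whose total space is the standard 7-sphere, see \cite{funar11}. We are not aware of a polynomial realisation of any of them in the literature. They all have one.

\begin{theorem}\label{thm:85}
Every smooth fibration of $S^7$ over $S^4$ is equivalent to the Milnor fibration of a homogeneous polynomial map $\R^8\to\R^5$ with an isolated singularity and an isolated zero. The topological types of polynomial maps $\R^8\to\R^5$ with an isolated singularity and an isolated zero are in bijection with the positive integers $k$ that satisfy $k^2\equiv 1 \pmod{224}$.
\end{theorem}

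In these dimensions the singularities with non-empty link are trivial in Milnor's sense (see \cite[\S 1]{ahss}), so the theorem lists all non-trivial ones. Its proof is short, because the required symmetry is provided by a theorem of Tang and Zhang on closed geodesics \cite{tang}. In the octonionic case we establish the symmetry for an infinite family.

\begin{theorem}\label{thm:169}
There are infinitely many topological types of homogeneous polynomial maps $\R^{16}\to\R^9$ with an isolated singularity and an isolated zero.
\end{theorem}

For $n=p\geq 3$ the Milnor fibration is a diffeomorphism of spheres. The singularity is then topologically trivial, but it can still carry smooth information. We write $\Theta_n$ for the group of oriented homotopy $n$-spheres and $bP_{n+1}$ for the subgroup of those that bound parallelizable manifolds \cite{km}.

\begin{definition}\label{def:sphere}
Let $f:\R^n\to\R^n$ be an orientation-preserving polynomial homeomorphism with $f(0)=0$, whose only critical point is the origin. Let $S^n=\R^n\cup\{\infty\}$. The \textbf{sphere of $f$} is the real analytic manifold $\Sigma_f$ obtained from $\R^n$ and $S^n\backslash\{0\}$ by identifying every $z\in\R^n\backslash\{0\}$ with $f(z)\in S^n\backslash\{0\}$.
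\end{definition}

By construction $\Sigma_f$ is homeomorphic to $S^n$. It need not be diffeomorphic to it.

\begin{theorem}\label{thm:poly}
Let $n\geq 7$ and $\Sigma\in\Theta_n$. Suppose that $\Sigma\in bP_{n+1}+2\Theta_n$ or that $n\leq 17$. Then $\Sigma=\Sigma_f$ for a polynomial homeomorphism $f$ as in Definition~\ref{def:sphere}. It can be taken to be weighted homogeneous, with every variable of weight 1 or 2.
\end{theorem}

This applies to all exotic 7-spheres, to all Kervaire spheres and to all homotopy spheres of odd order. Every closed smooth manifold has a compatible real analytic structure, unique up to analytic diffeomorphism \cite{grauert}, so that the next statement makes sense.

\begin{theorem}\label{thm:homeo}
Let $\Sigma$ be as in Theorem~\ref{thm:poly} and let $X$ be a closed connected oriented $n$-manifold. Then there is a real analytic homeomorphism $X\#\Sigma\to X$ with exactly one critical point.
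\end{theorem}

Smooth homeomorphisms with this property are known to exist for every homotopy sphere of dimension $n\geq 7$, see \cite{andrica}. The analytic case belongs to a problem of Funar. For closed manifolds $X$ and $B$ let $\varphi(X,B)\in\mathbb{N}\cup\{\infty\}$ be the minimal number of critical points of a smooth map $X\to B$, and let $\varphi_\omega(X,B)$ be the corresponding minimum over real analytic maps. Funar asks whether $\varphi_\omega$ is finite whenever $\varphi$ is, and whether the two numbers are in fact equal \cite[Problem 3.1]{funar21}.

\begin{theorem}\label{thm:funar}
Let $X$ and $B$ be closed connected orientable manifolds with $5\leq\dim X\leq 17$ and $0\leq\dim X-\dim B\leq 2$. Then $\varphi_\omega(X,B)=\varphi(X,B)$.
\end{theorem}

We do not realise every fibration of $S^{15}$ over $S^8$, nor every homotopy sphere of dimension at least 18, and we do not solve Funar's problem in general.

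The article is organised as follows. Section~\ref{sec:poly} constructs polynomials from symmetric maps of spheres. In Section~\ref{sec:fib} we apply this to sphere bundles and prove Theorems~\ref{thm:85} and \ref{thm:169}. In Section~\ref{sec:diffeo} we use surgery and plumbing to find symmetric exotic diffeomorphisms. Theorems~\ref{thm:poly}, \ref{thm:homeo} and \ref{thm:funar} are proved in Section~\ref{sec:homeo}.

\section{Polynomials from symmetric maps}\label{sec:poly}

The idea of approximating a symmetric map on a sphere by a homogeneous polynomial is due to Looijenga \cite{looijenga}. Weighted homogeneous versions have been used for braids by Bode \cite{bode}. We begin with the form of Looijenga's argument that we need.

\begin{proposition}\label{prop:even}
Let $\pi:S^{n-1}\to S^{p-1}$ be a smooth fibration with $\pi(-z)=\pi(z)$. Then there is a homogeneous polynomial map $f:\R^n\to\R^p$ whose only zero and only critical point is the origin, and whose Milnor fibration is equivalent to $\pi$.
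\end{proposition}

\begin{proof}
Approximate $\pi$ in the $C^1$-norm by a polynomial map and average it with its composition with $z\mapsto -z$. All remaining monomials have even degree. Multiplying them by suitable powers of $|z|^2$ gives a homogeneous map $f$ of degree $d\geq 2$ with the same values on $S^{n-1}$.

If the approximation is close enough, the maps $f_t=(1-t)\pi+tf$, $t\in[0,1]$, have no zeros on $S^{n-1}$, and all $f_t/|f_t|$ are submersions there. By Ehresmann's theorem $f/|f|$ is equivalent to $\pi$. Together with Euler's identity $Df_z(z)=d\,f(z)$, the submersion property shows that $Df_z$ is onto for $z\in S^{n-1}$, and hence for all $z\neq 0$. Finally, radial projection identifies the Milnor fibration with $f/|f|$.
\end{proof}

For $n=p$ we use a different symmetry. Write $\R^n=\R^j\times\R^{n-j}$ with $0<j<n$, and let $\iota(x,y)=(-x,y)$.

\begin{definition}\label{def:sym}
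An orientation-preserving diffeomorphism $\Phi$ of $S^{n-1}$ is \textbf{$j$-symmetric} if it commutes with $\iota$ and is the identity near the fixed sphere $\{x=0\}$. We denote by $\mathcal{R}_{n,j}\subset\Theta_n$ the set of twisted spheres $\Sigma_\Phi=D^n\cup_\Phi D^n$ of $j$-symmetric diffeomorphisms $\Phi$.
\end{definition}

For $n\geq 7$ the map $\Phi\mapsto\Sigma_\Phi$ is a homomorphism from the group of orientation-preserving diffeomorphisms onto $\Theta_n$, and it is constant on isotopy classes. Thus $\mathcal{R}_{n,j}$ is a subgroup. In particular, sign conventions will play no role.

We give the coordinates of $x$ the weight 1 and those of $y$ the weight 2. Let
\begin{equation}
\varrho(x,y)=|x|^4+|y|^2,\qquad S=\{\varrho=1\},\qquad D=\{\varrho\leq 1\}.
\end{equation}
Radial projection identifies $S$ with $S^{n-1}$ and commutes with $\iota$, so we may regard $\Phi$ as a diffeomorphism of $S$. For a map $H$ to $\R^j\times\R^{n-j}$ we write $H=(H',H'')$.

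\begin{proposition}\label{prop:key}
Let $\Phi$ be $j$-symmetric. Then there is a polynomial homeomorphism $f$ as in Definition~\ref{def:sphere} with $\Sigma_f=\Sigma_\Phi$ and an integer $d\geq 1$ such that
\begin{equation}\label{eq:weights}
f(rx,r^2y)=\left(r^{4d+1}f'(x,y),\,r^{4d+2}f''(x,y)\right).
\end{equation}
Moreover, $f|_S$ is isotopic to $\Phi$ as an embedding of $S$ in $\R^n\backslash\{0\}$.
\end{proposition}

\begin{proof}
We first show that $\Phi$ can be $C^1$-approximated on $S$ by polynomial maps that satisfy Eq.~\eqref{eq:weights} for some $d$. Call a polynomial map $H$ \emph{admissible} if all monomials of $H'$ have weight $\equiv 1$ and all monomials of $H''$ have weight $\equiv 2$ modulo 4. The identity map is admissible. Since $\varrho$ has weight 4, we can multiply the monomials of an admissible map by powers of $\varrho$ and achieve Eq.~\eqref{eq:weights} without changing the values on $S$. So it suffices to approximate $G(z):=\Phi(z)-z$ by admissible maps.

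The map $G'$ is odd in $x$ and $G''$ is even in $x$. Approximate $G$ by a polynomial map $P$, which after averaging has the same parities. The weights in $P'$ are then odd and those in $P''$ are even. Hence $P=P_0+P_1$, where $P_0$ and $|x|^2P_1$ are admissible.

Since $G$ vanishes near $\{x=0\}$, there is a smooth function $\chi$ on $[0,1]$, independent of $P$ and vanishing near 0, with $G=\chi(|x|^4)\,G$. Therefore $G$ is approximated by
\begin{equation}
\chi(|x|^4)P=\chi(|x|^4)\,P_0+\chi_1(|x|^4)\,|x|^2P_1,\qquad \chi_1(s):=\chi(s)/\sqrt{s}.
\end{equation}
The function $\chi_1$ is smooth. Replacing $\chi$ and $\chi_1$ by $C^1$-close polynomials in one variable gives an admissible approximation of $G$.

Next we show that a close approximation has the required properties. The degree $d$ depends on the approximation, so the notion of closeness must not depend on $d$. For $\theta\in[1,2]$ consider the action $r\cdot_\theta(x,y)=(rx,r^\theta y)$ of $(0,\infty)$. Each of its orbits in $\R^n\backslash\{0\}$ meets $S$ once and transversely. The resulting projection $\pi_\theta:\R^n\backslash\{0\}\to S$ depends smoothly on $\theta$ and is the identity on $S$. By compactness of $[1,2]$ there is a convex $C^1$-neighbourhood $\mathcal{U}$ of $\Phi$ in $C^\infty(S,\R^n)$ such that every $H\in\mathcal{U}$ avoids 0 and $\pi_\theta\circ H$ is a diffeomorphism of $S$ for all $\theta\in[1,2]$. For such $H$ and $\theta$ the map
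\begin{equation}\label{eq:polar}
(0,\infty)\times S\to\R^n\backslash\{0\},\qquad (r,w)\mapsto r\cdot_\theta H(w),
\end{equation}
is a diffeomorphism.

Choose $f$ that satisfies Eq.~\eqref{eq:weights} with $f|_S\in\mathcal{U}$, and let $\theta=(4d+2)/(4d+1)$. Then $f(r\cdot_2 w)=r^{4d+1}\cdot_\theta f(w)$ for $w\in S$. By Eq.~\eqref{eq:polar}, $f$ restricts to a diffeomorphism of $\R^n\backslash\{0\}$, which preserves the orientation because $\Phi$ does. So $f$ is a continuous bijection of $\R^n$ and thus a homeomorphism. It has no linear terms, so the origin is a critical point.

The maps $(1-t)\Phi+tf|_S$ lie in $\mathcal{U}$ and form an isotopy of embeddings in $\R^n\backslash\{0\}$. Extending it to a compactly supported ambient isotopy, we obtain
\begin{equation}\label{eq:glue}
\Sigma_f=D\cup_{f}\left(S^n\backslash f(\operatorname{int}D)\right)\cong D\cup_\Phi\left(S^n\backslash\operatorname{int}D\right)=\Sigma_\Phi.
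\end{equation}
\end{proof}

\section{Exotic Hopf fibrations}\label{sec:fib}

We recall the bundles of Milnor \cite{milnor56} and their octonionic analogues. Let $m=4$ or $m=8$, and identify $\R^m$ with the quaternions or the octonions. For $h\in\Z$ let $\xi_h$ be the vector bundle of rank $m$ over $S^m$ with clutching map $u\mapsto(v\mapsto u^{h+1}vu^{-h})$. Its Euler number is 1. Its Pontryagin number is $\pm2(2h+1)$ for $m=4$ and $\pm6(2h+1)$ for $m=8$. Up to orientations, every bundle of rank $m$ with Euler number $\pm1$ is one of the $\xi_h$, and $\xi_h$ is isomorphic to $\xi_{-1-h}$.

We write $E_h\to S^m$ for the sphere bundle of $\xi_h$ and $Q_h$ for the quotient of $E_h$ by the fiberwise antipodal map. For $h=0$ we obtain the Hopf fibration and $Q_0=\RP^{2m-1}$.

\begin{lemma}\label{lem:fib}
If $Q_h$ is diffeomorphic to $\RP^{2m-1}$, then $E_h\to S^m$ is equivalent to the Milnor fibration of a homogeneous polynomial map. The number $|2h+1|$ is an invariant of the topological type of the cone over $E_h\to S^m$.
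\end{lemma}

\begin{proof}
A diffeomorphism $\RP^{2m-1}\to Q_h$ lifts to a diffeomorphism $S^{2m-1}\to E_h$ that sends antipodal points to the same fiber. Its composition with the bundle projection is even, so Proposition~\ref{prop:even} applies.

Suppose that the cones for $h$ and $h'$ have the same topological type, with homeomorphism germ $\psi$ on the target. Over a small sphere, the topological $S^{m-1}$-bundle given by the first cone is the pullback under $\psi$ of the one given by the second. This sphere is sent to a generator of $H_m(\R^{m+1}\backslash\{0\})$. Taking open cones on the fibers, we see that $\xi_h$ and $\xi_{h'}$ are isomorphic as topological $\R^m$-bundles, up to a map of degree $\pm1$ on the base. Rational Pontryagin classes are topological invariants \cite{novikov}, so $|2h+1|=|2h'+1|$.
\end{proof}

For $m=4$ we use two known results. The manifold $E_h$ is diffeomorphic to $S^7$ if and only if $h(h+1)\equiv0\pmod{56}$ \cite{ek}. Whenever this is the case, $Q_h$ is diffeomorphic to $\RP^7$ \cite[Theorem 1.1]{tang}.

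\begin{proof}[Proof of Theorem~\ref{thm:85}]
By the homotopy sequence, the fiber of a smooth fibration $S^7\to S^4$ is a connected and simply connected closed 3-manifold. It is therefore $S^3$, by the Poincar\'e conjecture. Since $\operatorname{Diff}(S^3)\simeq O(4)$ \cite{hatcher}, the bundle is linear, and by the Gysin sequence its Euler number is $\pm1$. So the fibration is equivalent to $E_h\to S^4$ for some $h$ with $E_h\cong S^7$. Then $Q_h\cong\RP^7$, and the first claim follows from Lemma~\ref{lem:fib}.

Let $k=|2h+1|$. As $k^2-1=4h(h+1)$, the values that occur are exactly the positive integers with $k^2\equiv1\pmod{224}$. The number $k$ determines the fibration up to equivalence and hence the topological type of its cone. Conversely, the topological type determines $k$ by Lemma~\ref{lem:fib}.
\end{proof}

\begin{example}
The smallest values are $k=1,15,97,111,113$. The value $k=1$ belongs to the quadratic map $(u,v)\mapsto(2u\bar v,|u|^2-|v|^2)$ on pairs of quaternions. The polynomials for the other values have the same fiber $S^3$ and the same Hopf invariant up to sign, but none of them has the topological type of the quadratic map.
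\end{example}

For $m=8$ we use the following facts, which are proved or collected in \cite[\S\S 3--4]{wermelinger}.
\begin{enumerate}
\item[i)] A smooth manifold with a homotopy equivalence to $\RP^{15}$ is determined, up to connected sum with an element of $bP_{16}$, by its normal invariant and its Browder--Livesay invariant. This is a theorem of L\'opez de Medrano, see also \cite{ldm}. The group $[\RP^{15},G/O]$ of normal invariants is finite.
\item[ii)] The Browder--Livesay invariant of $Q_h$ is zero.
\item[iii)] The Eells--Kuiper invariants of $Q_h$ for its two spin structures are
\begin{equation}\label{eq:ek}
\frac{h(h+1)}{2^8\cdot127}\pm\frac{2h+1}{2^9}\in\mathbb{Q}/\Z.
\end{equation}
\end{enumerate}
The Eells--Kuiper invariant is additive under connected sum and injective on $bP_{16}$ \cite{ek}.

\begin{proof}[Proof of Theorem~\ref{thm:169}]
By Lemma~\ref{lem:fib} it suffices to find $N>0$ such that $Q_h\cong\RP^{15}$ for all multiples $h$ of $N$.

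The clutching class of $\xi_h$ is that of $\xi_0$ plus $h\gamma$, where $\gamma\in\pi_7(SO(7))$ is given by conjugation of octonions by unit octonions. Thus $\gamma$ defines a family of odd maps $\phi:S^7\to S^7$ with $\phi(1)=1$. The assignment $\phi\mapsto(v\mapsto\phi(v)\bar v)$ identifies the space of all such maps with the space of based maps $\RP^7\to S^7$. Its seventh homotopy group $[\Sigma^7\RP^7,S^7]$ is finite, because $\pi_i(S^7)$ is finite for $i>7$. So some multiple $N_1\gamma$ is trivial as a family of homotopy equivalences of $\RP^7$.

It follows that the $\RP^7$-bundle over $(D^8,\partial D^8)$ defined by $N_1\gamma$ is homotopy equivalent to $D^8\times\RP^7$ relative to the boundary. Let $u$ be the normal invariant of this equivalence. Inserting $a$ copies of it over disjoint discs in the base of $Q_0\to S^8$ gives a homotopy equivalence $Q_{aN_1}\to\RP^{15}$. Its normal invariant is $a$ times the image of $u$ in the finite group $[\RP^{15},G/O]$. It therefore vanishes for all multiples $a$ of some $N_2$.

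Let $h$ be a multiple of $N=2^8\cdot127\cdot N_1N_2$. By i) and ii) we have $Q_h\cong\RP^{15}\#\Sigma$ with $\Sigma\in bP_{16}$. If $s$ is the Eells--Kuiper invariant of $\Sigma$, then Eq.~\eqref{eq:ek} gives $\{\pm2^{-9}\}=\{s\pm2^{-9}\}$ in $\mathbb{Q}/\Z$. Since $2^{-8}\neq-2^{-8}$ there, this forces $s=0$, and so $\Sigma$ is the standard sphere.
\end{proof}

\section{Symmetric exotic diffeomorphisms}\label{sec:diffeo}

Throughout this section $n\geq7$, and $j$ is even with $4\leq j\leq n-3$. The involution $\iota$ acts freely on
\begin{equation}
Y=\{(x,y)\in S^{n-1}:|y|\leq\tfrac12\}\cong S^{j-1}\times D^{n-j}.
\end{equation}
The quotient $M=\RP^{j-1}\times D^{n-j}$ is orientable, with fundamental group $\Z/2$ and connected boundary. We regard $Y\times I$, where $I=[0,1]$, as part of a collar of the equator in $S^n$.

Our plan is to construct diffeomorphisms of $M$ by surgery and lift them to $Y$. The use of surgery over $\Z[\Z/2]$ to produce exotic involutions is classical \cite{ldm,wall}.

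\begin{lemma}\label{lem:lift}
Let $V\to M\times I$ be a homotopy equivalence of compact manifolds that is a diffeomorphism on the boundary, and let $\widetilde V$ be the double cover of $V$. Then the manifold $\Sigma_V$ obtained from $S^n$ by replacing $Y\times I$ with $\widetilde V$ lies in $\mathcal{R}_{n,j}$.
\end{lemma}

\begin{proof}
The Whitehead group of $\Z/2$ is trivial. By the $s$-cobordism theorem there is a diffeomorphism $V\to M\times I$ that agrees with the given one over $M\times\{0\}\cup\partial M\times I$. Over $M\times\{1\}$ the two differ by a diffeomorphism $A$ of $M$, which we may take to be the identity near $\partial M$. As $\partial Y$ is connected, one of the two lifts of $A$ to $Y$ is the identity near $\partial Y$. It commutes with the deck transformation $\iota$. Extended by the identity it is a $j$-symmetric diffeomorphism $\Phi$, and $\Sigma_V=\pm\Sigma_\Phi$.
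\end{proof}

\begin{proposition}\label{prop:bp}
For $k\geq2$ we have
\begin{enumerate}
\item[i)] $2\Theta_n\subset\mathcal{R}_{n,j}$,
\item[ii)] $bP_{4k}\subset\mathcal{R}_{4k-1,j}$,
\item[iii)] $bP_{4k+2}\subset\mathcal{R}_{4k+1,2k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Every $\Sigma\in\Theta_n$ is the twisted sphere of a diffeomorphism $\Psi$ supported in a small disc in $Y$ that is disjoint from its image under $\iota$. Then $\Psi\circ\iota\Psi\iota$ is $j$-symmetric. Since $j$ is even, $\iota$ is isotopic to the identity, so the twisted sphere is $2\Sigma$.

ii) Let $q_+$ be the integral quadratic form of the lattice $E_8$, and let $q_-$ be the sum of four hyperbolic forms. Modulo 2 both are non-singular of rank 8 with Arf invariant 0, and thus isomorphic. The map $GL_8(\Z)\to GL_8(\Z/2)$ is onto, so we may choose bases in which $q_\pm(v)=v^TS_\pm v$ for upper triangular integer matrices with $S_+\equiv S_-\pmod2$. Let $\tau$ be the generator of $\Z/2$ and put
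\begin{equation}
T=\tfrac12(S_++S_-)+\tfrac12(S_+-S_-)\,\tau\in M_8(\Z[\Z/2]).
\end{equation}
Setting $\tau=\pm1$ in $T+T^*$ gives the unimodular matrices $S_\pm+S_\pm^T$. Hence the determinant of $T+T^*$ is $\pm1$ or $\pm\tau$, and $T$ defines a non-singular quadratic form over $\Z[\Z/2]$. The underlying integral form has rank 16. Over $\R$ it is the orthogonal sum of the two eigenspaces of $\tau$, so its signature is $8+0=8$.

By Wall's realisation theorem \cite[Theorem 5.8]{wall} there is a normal cobordism $W$, relative to the boundary, from the identity of $M\times I$ to a homotopy equivalence $V\to M\times I$. It consists of eight handles of index $2k$ with the form $T$. Glue its double cover $\widetilde W$ to the disc $D^{4k}$ along $Y\times I\subset S^{4k-1}$. The result is a disc with sixteen handles, whose intersection form is the underlying integral form of $T$. It is parallelizable, because it has a normal map to a disc, and its boundary is $\Sigma_V$. A homotopy sphere that bounds a parallelizable manifold of signature 8 generates $bP_{4k}$ \cite{km}, so the claim follows from Lemma~\ref{lem:lift}.

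iii) The group $bP_{4k+2}$ is generated by the Kervaire sphere, the boundary of the plumbing of two copies of the tangent disc bundle of $S^{2k+1}$. We use Milnor's description of such boundaries \cite{milnor59,lawson}. Let $\alpha:\R^{2k}\to SO(2k)$ be smooth and equal to the identity matrix outside the unit ball, and let
\begin{equation}
g_1(x,y)=(x,\alpha(x)y),\qquad g_2(x,y)=(\alpha(y)x,y).
\end{equation}
The commutator $\Phi=g_1g_2g_1^{-1}g_2^{-1}$ is a compactly supported diffeomorphism of $\R^{4k}\subset S^{4k}$. Up to sign, $\Sigma_\Phi$ is the boundary of the plumbing of two copies of the disc bundle over $S^{2k+1}$ with clutching map $\alpha\oplus1$.

Identify $\R^{2k}$ with $\C^k$. For a unit vector $v$ let $R(v,t)$ be the unitary map that multiplies $v$ by $\rme^{\rmi t}$ and fixes $v^\perp$. We take
\begin{equation}
\alpha(x)=R\left(x/|x|,\,\vartheta(|x|)\right),
\end{equation}
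where $\vartheta$ is smooth, equal to 0 near 0 and equal to $2\pi$ on $[1,\infty)$.

To identify the bundle, consider the map $D^{2k}\times[0,2\pi]\to U(k+1)$ given by $(x,t)\mapsto R((x,s),t)$, with $s=\sqrt{1-|x|^2}$. Applied to the last basis vector $e$ it gives $e+(\rme^{\rmi t}-1)s\,(x,s)$. This sends the boundary to $e$ and the interior bijectively to $S^{2k+1}\backslash\{e\}$. The restriction to the boundary, which represents $\pm[\alpha]$, is therefore a clutching map of $U(k+1)\to S^{2k+1}$. Hence $\alpha\oplus1$ is a clutching map of the tangent bundle, and $\Sigma_\Phi$ is the Kervaire sphere.

Since $\alpha(-x)=\alpha(x)$, both $g_1$ and $g_2$ commute with $(x,y)\mapsto(-x,y)$. Both preserve $|x|$, and $g_1$ is the identity for small $|x|$, so $\Phi$ is the identity for small $|x|$. Under stereographic projection from a fixed point of $\iota$ it is thus a $2k$-symmetric diffeomorphism.
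\end{proof}

For the remaining homotopy spheres we use the homomorphism $\mathfrak{p}:\Theta_n\to\pi_n^s/\operatorname{im}J$ of Kervaire and Milnor, which sends $\Sigma$ to its framed bordism class for any framing. Its kernel is $bP_{n+1}$ \cite{km}. The next result realises classes in the image of the transfer of a double cover, the construction that underlies the Kahn--Priddy theorem \cite{kahn}.

\begin{proposition}\label{prop:transfer}
Let $j\in\{4,8\}$. Let $Z$ be a closed framed $n$-manifold with a map $g:Z\to\RP^{j-2}$, and let $\widetilde Z$ be the induced double cover with the lifted framing. Suppose that one of the following holds:
\begin{enumerate}
\item[i)] $n\equiv0$ or $1\pmod4$,
\item[ii)] $n=14$,
\item[iii)] $Z=S^1\times K$ for a homotopy sphere $K$, and $g$ is the projection to $S^1=\RP^1$.
\end{enumerate}
Then there is $\Sigma\in\mathcal{R}_{n,j}$ with $\mathfrak{p}(\Sigma)=[\widetilde Z]$.
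\end{proposition}

\begin{proof}
As $\RP^3$ and $\RP^7$ are parallelizable, we may fix a framing of $M\times I$. We regard $g$ as a map to the interior of $M\times I$, where it has degree 0. The identity and $g$ together give a normal map of degree one
\begin{equation}\label{eq:normal}
(M\times I)\sqcup Z\to M\times I,
\end{equation}
which is the identity on the boundary. Its surgery obstruction lies in $L_n(\Z[\Z/2])$. For $n\equiv0,1,2,3\pmod4$ this group is $\Z^2$, $0$, $\Z/2$, $\Z/2$, respectively. In the three non-trivial cases the obstruction is detected by the signatures of the normal map and its double cover, by the Kervaire invariant, and by the Kervaire invariant of the restriction to a codimension one submanifold dual to the double cover \cite[\S\S 13A, 13B]{wall}.

In case i) the obstruction vanishes, since the framed manifolds $Z$ and $\widetilde Z$ have signature 0. In case iii) with $n\equiv2$ or $3$, the Kervaire invariant is evaluated on $S^1\times K$ or on $K$. Neither has homology in the middle dimension, so the obstruction vanishes again. In case ii), if the obstruction is non-zero, we add to $Z$ a copy of $S^7\times S^7$ that has Kervaire invariant one and is mapped to a point. This cancels the obstruction. It does not change $[\widetilde Z]$, because $2\pi_{14}^s=0$.

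So the map in Eq.~\eqref{eq:normal} is normally cobordant, relative to the boundary, to a homotopy equivalence $V\to M\times I$. Replace $Y\times I\times I\subset S^n\times I$ by the double cover of this normal cobordism. We obtain a cobordism from $S^n\sqcup\widetilde Z$ to $\Sigma_V$ with a normal map to $S^n$, and we frame it by pulling back the standard framing of $S^n$.

On $Y\times I$ the standard framing and the framing lifted from $M\times I$ differ by a map to $SO$. The map $\widetilde Z\to Y\times I$ factors through $S^{j-2}\subset S^{j-1}$ and is therefore null-homotopic. Hence the framing that $\widetilde Z$ receives is homotopic to the lifted one. This shows $\mathfrak{p}(\Sigma_V)=[\widetilde Z]$, and Lemma~\ref{lem:lift} applies.
\end{proof}

We now list some classes of the form $[\widetilde Z]$. We use the notation of Toda \cite{toda} for the stable stems.

\begin{lemma}\label{lem:classes}
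The following classes are of the form $[\widetilde Z]$ for a framed manifold $Z$ with a map to $\RP^r$:
\begin{enumerate}
\item[i)] for $r=1$, all multiples of $\eta$,
\item[ii)] for $r=2$, all elements of the Toda brackets $\langle\eta,2,b\rangle$ with $b\in\pi_{n-2}^s$ and $2b=0$,
\item[iii)] for $r=3$, all multiples of $\nu$,
\item[iv)] for $r=6$, the class $\kappa\in\pi_{14}^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
With their left-invariant framings, $S^1$ and $S^3$ represent $\eta$ and a generator of $\pi_3^s$. These framings descend to $\RP^1$ and $\RP^3$. Taking products with framed manifolds gives i) and iii).

The map $[Z,g]\mapsto[\widetilde Z]$ is induced by the transfer. On reduced framed bordism of $\RP^2=S^1\cup_2e^2$ it is thus given by a stable map $\RP^2\to S^0$, which restricts to $\eta$ on $S^1$. Composing it with a coextension $S^n\to\RP^2$ of $b$ gives an element of $\langle\eta,2,b\rangle$. The indeterminacy $\eta\pi_{n-1}^s+\eta^2b\,\Z$ consists of multiples of $\eta$, and ii) follows.

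By a theorem of Wood, the group $G_2\subset SO(7)$ with its left-invariant framing represents $\kappa$ \cite{wood}. Choose an element $c\in G_2$ of order two and a unit vector $v\in\R^7$ with $cv=-v$. Left multiplication by $c$ is free and preserves the framing, and the map $G_2\to S^6$, $a\mapsto a^{-1}v$, changes sign under it. So $Z=\langle c\rangle\backslash G_2$ has a map to $\RP^6$ with $\widetilde Z=G_2$.
\end{proof}

\section{Real analytic homeomorphisms}\label{sec:homeo}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Proposition~\ref{prop:key} it suffices to show that $\Sigma\in\mathcal{R}_{n,j}$ for some $j$. Take $j=(n-1)/2$ if $n\equiv1\pmod4$, take $j=8$ if $n=14$, and take $j=4$ otherwise. Since $bP_{n+1}=0$ for even $n$, Proposition~\ref{prop:bp} gives $bP_{n+1}+2\Theta_n\subset\mathcal{R}_{n,j}$ in every dimension.

Now let $n\leq17$. It remains to show that $\mathfrak{p}(\mathcal{R}_{n,j})$ contains generators of the 2-primary part of $\mathfrak{p}(\Theta_n)$. This part is zero for $n=7,11,12,13$. In the other dimensions, generators are listed below \cite{toda,km}. Here $\mu_{8s+1}\in\langle\eta,2,\alpha_s\rangle$ and $\alpha_s\in\pi_{8s-1}^s$ are the elements of order two constructed by Adams \cite[\S 12]{adams}, and $\eta^*\in\langle\eta,2,\sigma^2\rangle$ modulo the image of $J$.
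\begin{center}
\begin{tabular}{c|c|l|c}
$n$ & $j$ & generators & case of Proposition~\ref{prop:transfer}\\ \hline
8 & 4 & $\epsilon\in\langle\eta,2,\nu^2\rangle$ & i)\\
9 & 4 & $\eta\epsilon$, $\mu_9$ & i)\\
10 & 4 & $\eta\mu_9$ & iii)\\
14 & 8 & $\kappa$ & ii)\\
15 & 4 & $\eta\kappa$ & iii)\\
16 & 4 & $\eta^*$ & i)\\
17 & 8 & $\eta\eta^*$, $\nu\kappa$, $\mu_{17}$ & i)
\end{tabular}
\end{center}
By Lemma~\ref{lem:classes} each generator is of the form $[\widetilde Z]$, where $Z$ maps to $\RP^{j-2}$. For $n=10$ and $n=15$ we can take $Z=S^1\times K$, where $K$ is a homotopy sphere with $\mathfrak{p}(K)=\mu_9$ or $\mathfrak{p}(K)=\kappa$, provided by the rows $n=9$ and $n=14$. So Proposition~\ref{prop:transfer} applies in every row, and $\mathcal{R}_{n,j}=\Theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
As shown in the previous proof, $\Sigma=\Sigma_\Phi$ for a $j$-symmetric diffeomorphism $\Phi$. Let $f$ be the polynomial homeomorphism from Proposition~\ref{prop:key}. Choose an oriented analytic chart that identifies an open subset of $X$ with $\R^n$. Let $X_f$ be the union of $X\backslash\{0\}$ and a new copy of $\R^n$, where $z\neq0$ in the new copy is identified with $f(z)$.

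The identity on $X\backslash\{0\}$ and the map $f$ on the new copy combine to a homeomorphism $F:X_f\to X$. The gluing map is an analytic diffeomorphism, so $X_f$ is a closed real analytic manifold and $F$ is analytic. Its only critical point is the origin of the new copy. The isotopy used in Eq.~\eqref{eq:glue} is supported in the chart, so that
\begin{equation}
X_f\cong D\cup_\Phi(X\backslash\operatorname{int}D)\cong X\#\Sigma.
\end{equation}
By uniqueness of the analytic structure \cite{grauert}, this diffeomorphism can be taken to be analytic.
\end{proof}

\begin{example}
Let $n=7$. Each of the 28 oriented homotopy 7-spheres is $\Sigma_f$ for a polynomial homeomorphism $f$ of $\R^7$ that is weighted homogeneous for the weights $(1,1,1,1,2,2,2)$. Since $\Sigma'=\Sigma\#(\Sigma'-\Sigma)$, any one of these spheres maps to any other by a real analytic homeomorphism with a single critical point. The Eells--Kuiper invariant, which distinguishes them, is therefore not invariant under real analytic homeomorphisms.
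\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:funar}]
Clearly $\varphi\leq\varphi_\omega$, so we may assume that $\varphi(X,B)$ is finite. Andrica and Funar \cite{andrica} proved that in codimension at most 2, and outside the dimension pairs $(2,2)$, $(4,3)$ and $(4,2)$, there are only two possibilities. Either $\varphi(X,B)=0$, or $\varphi(X,B)=1$ and $X=E\#\Sigma$, where $E$ is the total space of a smooth fiber bundle over $B$ and $\Sigma$ is an exotic sphere.

Analytic maps between closed analytic manifolds are $C^1$-dense among smooth maps \cite{grauert}, so every smooth submersion can be replaced by an analytic one. This settles the first case. In the second case $\dim X\geq7$, because $\Theta_5=\Theta_6=0$. Composing the homeomorphism $E\#\Sigma\to E$ from Theorem~\ref{thm:homeo} with an analytic submersion $E\to B$ gives an analytic map with at most one critical point. Hence $\varphi_\omega(X,B)=1$.
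\end{proof}

\end{document}
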